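\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}

\title{The Complexity of Distribution-Robust Halfspace Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A distribution-robust tester must give an answer on the distributions it was designed for. On other distributions it may abstain, but it may not err. Chen, Ferreira Pinto Jr., Harms and Servedio introduced this model and asked for the complexity of testing halfspaces in it. For the Gaussian on $\R^n$ they proved an $O(n^{2/3})$ bound with queries and an $\Omega(n^{2/3})$ bound without.

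We answer their question for every amount of adaptivity. At constant distance the complexity is $\Theta(\log n)$ with adaptive queries, $\widetilde\Theta(n^{1/(2r+1)})$ with $r$ rounds of queries, and $\Theta(n)$ with samples alone. In particular it is $\widetilde\Theta(n^{1/3})$ non-adaptively. This also gives both of the separations between models that they left open.

The logarithmic bound is not special to one halfspace or to one distribution. Polytopes with $k$ facets, depth-two threshold networks of width $k$ and linear decision trees of size $k$ have Gaussian-robust testers of cost $\poly(k)\log n$. For halfspaces, a single tester of cost $O(\log n)$ is robust for all isotropic log-concave distributions.
\end{abstract}

\section{Introduction}

The cost of testing whether $f\colon\R^n\to\{\pm1\}$ is a halfspace depends drastically on what is assumed about the distribution $\cD$ that measures distance. If $\cD$ is the standard Gaussian, constantly many queries suffice \cite{MORS10}. If $\cD$ is arbitrary, the cost is $\widetilde\Omega(n)$ even with queries \cite{BFH21,CP22}, which is about the cost of learning $f$. The first kind of tester says nothing when its assumption is false, and the assumption cannot be verified from samples.

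Chen, Ferreira Pinto Jr., Harms and Servedio \cite{CFHS26a} proposed a way out, modeled on testable learning \cite{RV23}: the tester may abstain when its assumption fails, and must otherwise be right. They name the complexity of halfspaces as one of the questions that interested them most \cite[Problem 1.16]{CFHS26a}. Their companion paper \cite{CFHS26b} gives a tester with $O(n^{2/3})$ non-adaptive queries, and proves that $\Omega(n^{2/3})$ samples are needed if there are no queries. For testers with queries, this left open everything between a constant and $n^{2/3}$.

We show that the answer is $\Theta(\log n)$, and we determine how it degrades as adaptivity is taken away.

\subsection{Distribution-Robust Testing}

A tester has query access to $f$ and receives labeled samples $(x,f(x))$ with $x\sim\cD$. Its \emph{cost} is the number of samples plus the number of queries. It has \emph{$r$ rounds} if it draws all its samples and then makes $r$ batches of queries. Thus $r=0$ means sample-based and $r=1$ means non-adaptive. We call $f$ \emph{$\eps$-far} from a class $\bbP$ if $\Pr_{x\sim\cD}[f(x)\ne h(x)]>\eps$ for all $h\in\bbP$.

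\begin{definition}[\cite{CFHS26a}]
Let $\bbD$ be a class of distributions. A \emph{$\bbD$-robust tester} for $\bbP$ accepts, rejects or abstains. For every $f$ and every $\cD$, the following hold with probability at least $3/4$.
\begin{enumerate}
\item \textbf{Completeness.} If $f\in\bbP$, it does not reject.
\item \textbf{Soundness.} If $f$ is $\eps$-far from $\bbP$, it does not accept.
\item \textbf{Assertiveness.} If $\cD\in\bbD$, it does not abstain.
\end{enumerate}
A \emph{$\bbD$-picky tester} accepts with probability at least $3/4$ when $f\in\bbP$ and $\cD\in\bbD$. It rejects with probability at least $3/4$ when $f$ is $\eps$-far from $\bbP$, whatever $\cD$ is.
\end{definition}

Write $\cN=\cN(0,I_n)$. Unless another class is named, $\bbD=\{\cN\}$. A robust tester becomes picky if we treat abstaining as rejecting. Queries give a converse.

\begin{lemma}[{\cite[Lemma 2.2]{CFHS26a}}]\label{lem:picky}
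A picky tester of cost $Q$ yields a robust tester of cost $O(Q)$.
\end{lemma}

The reduction runs the picky tester $O(1)$ times on $\cD$, and $O(1)$ times on Gaussian points that it generates and labels by queries. So it preserves any number $r\ge1$ of rounds, provided that the picky tester chooses its queries without looking at the sample labels.

\subsection{Results}

The table shows the cost of halfspace testing for constant $\eps\le1/5$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
& Gaussian-specific & Robust \cite{CFHS26b} & Robust (this paper)\\\hline
Adaptive & $O(1)$ \cite{MORS10} & $O(n^{2/3})$ & $\Theta(\log n)$\\
$r\ge1$ rounds & $O(1)$ & $O(n^{2/3})$ & $\widetilde\Theta(n^{1/(2r+1)})$\\
Non-adaptive & $O(1)$ & $O(n^{2/3})$ & $\widetilde\Theta(n^{1/3})$\\
Sample-based & $\widetilde\Theta(\sqrt n)$ \cite{BBBY12,Har19} & $\Omega(n^{2/3})$ & $\Theta(n)$
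\end{tabular}
\end{center}

\begin{theorem}[Upper bounds]\label{thm:upper}
Halfspaces have a robust tester of cost $O(\log n+\eps^{-1}\log(1/\eps))$. For every $r\ge1$ they have an $r$-round robust tester of cost
\[
O\Big(r\,\big(n^{1/(2r+1)}+\eps^{-1}\big)\big(\eps^{-3}\log(1/\eps)\big)^{1/(2r)}\Big).
\]
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $c\ge2$ and $\eps\le1/5$. Let $\bbP$ contain all halfspaces through the origin and have VC dimension at most $n^c$. Every picky or robust tester for $\bbP$ has cost $\Omega(\log n)$. If it has $r\ge1$ rounds, its cost is $\Omega\big(r^{-1}(n/\log^2n)^{1/(2r+1)}\big)$.
\end{theorem}

\begin{theorem}[Samples only]\label{thm:samples}
For $\eps\le1/5$, every sample-based robust halfspace tester draws more than $(n-1)/3$ samples.
\end{theorem}

The last bound is matched by the $O(n/\eps)$-sample distribution-free tester \cite{CFHPS26}. The table also answers Problems 1.13 and 1.14 of \cite{CFHS26a}. Adaptive robust testers can be exponentially cheaper than non-adaptive ones, and they need $\Omega(\log n)$ cost on a property whose distribution-specific cost is constant.

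Our method extends in two directions. The first is to combinations of halfspaces.

\begin{theorem}[Functions of halfspaces]\label{thm:functions}
Let $\cC$ be any nonempty set of functions $\{\pm1\}^k\to\{\pm1\}$. The class of all $\Phi(h_1,\dots,h_k)$, with $\Phi\in\cC$ and halfspaces $h_i$, has a robust tester of cost $\poly(k,\log|\cC|,1/\eps)\cdot\log n$.
\end{theorem}

For intersections of $k$ halfspaces, depth-two threshold networks of width $k$ and linear decision trees with $k$ nodes, $\log|\cC|=O(k^2)$. The cost is then $\poly(k/\eps)\log n$, and Theorem~\ref{thm:lower} shows that the factor $\log n$ is necessary for each fixed $k$.

The second direction is to larger classes of distributions. For $R\ge\gamma>0$, let $\bbD_\eps(R,\gamma)$ contain the distributions under which $\Pr[|x|>R]\le\eps/100$ and, for every hyperplane, the points within distance $\gamma$ of it have mass at most $\eps/100$.

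\begin{theorem}[Anti-concentration and margins]\label{thm:margin}
In every dimension, halfspaces have a $\bbD_\eps(R,\gamma)$-robust tester of cost $O(\eps^{-1}\log(R/(\gamma\eps)))$. Moreover, under any $\cD$ with $\Pr[|x|>R]\le\eps/100$, it accepts with probability at least $3/4$ every halfspace whose own boundary has at most $\eps/100$ of the mass within distance $\gamma$.
\end{theorem}

Isotropic log-concave distributions lie in $\bbD_\eps(10\sqrt{n/\eps},\eps/200)$, because their one-dimensional marginals have density at most $1$ \cite{LV07}. So one tester of cost $O(\eps^{-1}\log(n/\eps))$ is robust for all of them. The second statement concerns the classical distribution-free model. It says that halfspaces with inverse-polynomial margin can be distinguished from functions far from all halfspaces at logarithmic cost. The $\widetilde\Omega(n)$ bound for $\R^n$ therefore depends on extremely small margins.

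\subsection{Techniques}

\paragraph{Rulers.} If $f=\sign\ell$ with $\ell$ affine, then searching for a sign change along a fixed direction from $z$ measures $\ell(z)$, up to scale. Precision $\delta$ costs $O(\log(1/\delta))$ adaptive queries, or about $\delta^{-1/r}$ queries per round in $r$ rounds. We call this measurement a \emph{ruler}. Locating a boundary by bisection is an old idea in learning with queries \cite{Baum91}.

\paragraph{Audits.} The tester of \cite{CFHS26b} compares a local measurement of each sample's distance from the boundary with the value of one global linear function. We keep this plan and replace the comparison. A linearity test in the style of \cite{BLR93} certifies that the ruler is close to a linear function on Gaussian points. This says nothing yet about the samples, near which $f$ may behave differently. So we hide a random combination of all $m$ samples inside two points that are each exactly Gaussian. The difference of the two readings checks all $m$ local measurements at once, as in Freivalds' algorithm \cite{Fre77}.

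The check needs $O(1)$ readings of precision about $\sqrt{m/n}$. The total cost in $r$ rounds is thus about $m+(n/m)^{1/(2r)}$, which is minimized at $m=n^{1/(2r+1)}$. For this to work, the linearity test must lose only a constant factor in precision. Exact and approximate linearity tests over the reals appear in \cite{FY20,ABFKY23}. We prove the dimension-free statement that we need in Lemma~\ref{lem:stable}.

For Theorem~\ref{thm:functions} we zoom in on random boundary points, where $f$ looks like a single halfspace, and audit one ruler for each. This is a form of testing by implicit learning \cite{DLM07}, which was used in Gaussian space in \cite{DMN19}.

\paragraph{Lower bounds.} As in \cite{CFHS26b}, our NO samples come from a spiked Gaussian with noisy labels. The new task is to define $f$ on the rest of $\R^n$. On a query $z$, our function runs a greedy sparse decoder (orthogonal matching pursuit \cite{TG07}) to find the support points that contribute to $z$, and corrects its answer for them. After $s$ samples, it then agrees with a random halfspace on all queries except those within relative distance $\widetilde O(\sqrt{s/n})$ of the boundary. That halfspace is obtained by a pseudoinverse shift, a device also used in \cite{CFHPS26}. Finally, $r$ rounds of $q$ queries are unlikely to get closer to the boundary than $(Cqr)^{-r}$.

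Theorem~\ref{thm:samples} has a different and short proof, using a comparison of Wishart matrices as in \cite{Eld15}. It relies on the requirement that halfspaces are not rejected under non-Gaussian distributions. Unlike the $\Omega(n^{2/3})$ bound of \cite{CFHS26b}, it does not cover picky testers.

\subsection{Discussion and Open Problems}

According to \cite{CFHS26a}, the companion paper also offers conjectured bounds for halfspaces. We have not compared our theorems with those conjectures, and any bound anticipated there should be credited to its authors as a conjecture.

Our $r$-round bounds leave a polylogarithmic gap, and we have not determined the dependence on $\eps$. The tester of Theorem~\ref{thm:functions} ends with an exhaustive search, so that theorem bounds only samples and queries. Our rulers also need a continuous domain.

\begin{problem}
What is the cost of robust halfspace testing for the uniform distribution on $\{\pm1\}^n$, with queries confined to the cube?
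\end{problem}

\subsection{Notation and Conventions}

Functions are Borel, $n\ge2$ and $\eps\in(0,1/2)$. A halfspace is $\sign\ell$ for an affine and possibly constant $\ell$, where $\sign0=1$. We write $|\cdot|$ for the Euclidean norm, $\|X\|$ for the operator norm, and $C$ for a sufficiently large absolute constant. The letters $g,g'$ denote independent draws from $\cN$. Samples are $x_1,x_2,\dots$, with labels $y_1,y_2,\dots$, and they form the rows of a matrix $X$.

We use two standard facts. First, with probability at least $1-2e^{-t^2/2}$, an $m\times n$ standard Gaussian matrix has norm at most $\sqrt n+\sqrt m+t$ and, if $m\le n$, least singular value at least $\sqrt n-\sqrt m-t$ \cite{DS01}. Second, the operator $T\phi(z)=\E\,\phi((z+g)/\sqrt2)$ multiplies the degree-$j$ Hermite part of $\phi$ by $2^{-j/2}$, and satisfies $\|T\phi\|_2\le\|\phi\|_{3/2}$ \cite[Chapter 11]{OD14}.

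\section{Algorithmic Technique: Auditing a Linear Oracle}

\subsection{Dimension-Free Stability of Linearity}

For $G\colon\R^n\to\R$, define
\[
\Delta_G(g,g')=G\Big(\frac{g+g'}{\sqrt2}\Big)+G\Big(\frac{g-g'}{\sqrt2}\Big)-\sqrt2\,G(g).
\]
All three arguments are distributed as $\cN$, and $\Delta_G=0$ for linear $G$.

\begin{lemma}\label{lem:stable}
There are absolute constants $\eta_0,C_0>0$ with the following property. If $\delta>0$ and $\Pr[|\Delta_G|>\delta]\le\eta_0$, then some $w\in\R^n$ satisfies $\Pr[|G(g)-\ip{w,g}|>C_0\delta]\le1/100$.
\end{lemma}

\begin{proof}
Let $p\le1/100$ be a small constant. Call $K>0$ \emph{good} if $\Pr[|G(g)-\ip{w,g}|>K]\le p$ for some $w$. All large $K$ are good, and any number above a good one is good. So it suffices to show that if $K\ge C_0\delta$ is good, then so is $K/2$. We take $C_0\ge2$. Let $E=G-\ip{w,\cdot}$ witness that $K$ is good, and let $B=\{|E|>K\}$. Note that $\Delta_E=\Delta_G$.

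We first double the threshold to shrink the exceptional set. Suppose that $T1_B(z)\le1/4$ and $\Pr_{g'}[|\Delta_E(z,g')|>\delta]<1/2$. Then some $g'$ has both $(z\pm g')/\sqrt2\notin B$ and $|\Delta_E(z,g')|\le\delta$. Hence $|E(z)|\le(2K+\delta)/\sqrt2\le2K$. By Markov's inequality and hypercontractivity,
\[
p':=\Pr[|E(g)|>2K]\le16\|T1_B\|_2^2+2\eta_0\le16p^{4/3}+2\eta_0 .
\]

Next we reduce the threshold. Let $E'=E\cdot1_{\{|E|\le2K\}}$. Then $|\Delta_{E'}|\le7K$ always, and $|\Delta_{E'}|\le\delta$ except with probability $3p'+\eta_0$. Averaging $\Delta_{E'}$ over $g'$ gives $(2T-\sqrt2)E'$. The eigenvalues $2^{1-j/2}-\sqrt2$ have absolute value at least $\sqrt2-1$ for $j\ne1$. So the degree-one part $\ip{v,\cdot}$ of $E'$ satisfies
\[
\|E'-\ip{v,\cdot}\|_2^2\le6\|\Delta_{E'}\|_2^2\le6\delta^2+294K^2(3p'+\eta_0).
\]
By Chebyshev's inequality,
\[
\Pr\big[|G(g)-\ip{w+v,g}|>K/2\big]\le p'+\frac{4\|E'-\ip{v,\cdot}\|_2^2}{K^2}\le C\big(p^{4/3}+\eta_0+C_0^{-2}\big).
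\]
Choose $p$ with $Cp^{1/3}\le1/3$, and then $\eta_0$ and $C_0$ with $C\eta_0\le p/3$ and $CC_0^{-2}\le p/3$. The right side is then at most $p$.
\end{proof}

\subsection{The Audit}

The next procedure checks a list of claimed values $a_i$ against the linear function underlying $G$. It never evaluates $G$ at the points $x_i$ themselves.

\begin{algo}[$\mathrm{Audit}(G,\delta,X,\Lambda,a,\beta)$]
The input includes $X\in\R^{m\times n}$ with $\|X\|\le\Lambda$, and $a\in\R^m$. Repeat both tests $O(\log(1/\beta))$ times independently.
\begin{enumerate}
\item Check that $|\Delta_G(g,g')|\le4\delta$.
\item Draw $\xi\sim\cN(0,I_m)$ and $\zeta\sim\cN(0,I_n-X^\top X/\Lambda^2)$, and set $z^\pm=\zeta\pm X^\top\xi/\Lambda$. Check that
$|G(z^+)-G(z^-)-2\ip{a,\xi}/\Lambda|\le10\delta$.
\end{enumerate}
Pass if test 1 always succeeds and test 2 succeeds at least half of the time.
\end{algo}

The evaluation points do not depend on $G$ or $a$. For every fixed $X$, each of them is distributed exactly as $\cN$.

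\begin{lemma}\label{lem:audit}
There is an absolute constant $C_1\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] Suppose $|a-Xv|\le\Lambda\delta$. With probability at least $1-\beta$, the audit passes or reads a value with $|G(z)-\ip{v,z}|>\delta$.
\item[(b)] There is a vector $w_G$, depending only on $G$ and $\delta$, such that the audit passes with probability at most $\beta$ whenever $|a-Xw_G|>C_1\Lambda\delta$.
\item[(c)] Either $\Pr[|G(g)-\ip{w_G,g}|>C_1\delta]\le1/100$, or the audit passes with probability at most $\beta$ for all $X,\Lambda,a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose all readings are within $\delta$ of $\ip{v,\cdot}$. Test 1 succeeds since $2+\sqrt2\le4$. The discrepancy in test 2 is at most $2\delta+2|\ip{Xv-a,\xi}|/\Lambda$. Here $\ip{Xv-a,\xi}/\Lambda$ is a centered Gaussian of standard deviation at most $\delta$, so it has absolute value at most $4\delta$ with probability at least $0.99$. Apply a Chernoff bound.

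If test 1 fails with probability more than $\eta_0$, then (b) and (c) hold with $w_G=0$. Otherwise take $w_G$ from Lemma~\ref{lem:stable} with tolerance $4\delta$, and put $C_1=10(5+4C_0)$. This gives (c). With probability at least $0.98$, both $G(z^\pm)$ are within $4C_0\delta$ of $\ip{w_G,z^\pm}$. In that case success in test 2 implies $|\ip{Xw_G-a,\xi}|\le(5+4C_0)\Lambda\delta$. Under the hypothesis of (b), this inequality has probability at most $0.1$. So test 2 succeeds with probability at most $0.12$, and a Chernoff bound gives (b).
\end{proof}

\subsection{Rulers}

The \emph{ruler} of $f$ with direction $u$, range $M$ and precision $\delta$ is the following function $F\colon\R^n\to\R$. Given $z$, consider the labels $f(z-su)$ for $s\in[-M,M]$. If both ends have the same label $y$, return $yM$. Otherwise split the interval into $B$ equal pieces, keep the first piece whose ends have different labels, and repeat until the length is at most $\delta$. Return the midpoint.

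With $B=2$, one reading costs $O(\log(M/\delta))$ queries. With $B=\lceil(2M/\delta)^{1/r}\rceil$, it costs $O(r(M/\delta)^{1/r})$ queries in $r$ rounds.

Let $f=\sign(\ip{w,\cdot}+b)$ with $|w|=1$. Call $u$ \emph{suitable} if $1/100\le\ip{w,u}\le3$. For $u\sim\cN$, one of $\pm u$ is suitable with probability at least $0.98$. For suitable $u$, define
\begin{equation}\label{eq:ell}
\ell(z)=\frac{\ip{w,z}+b}{\ip{w,u}},\qquad v=\nabla\ell,\qquad\text{so that}\quad \tfrac13\le|v|\le100 .
\end{equation}
Then $f=\sign\ell$ and $\ell(z-su)=\ell(z)-s$. Hence $F(z)$ is within $\delta$ of the value $\ell(z)$ clipped to $[-M,M]$.

\section{Application: Halfspaces}

For an integer $m\ge C/\eps$, set
\[
\tau=\frac\eps{100},\quad\eta=\frac{\tau\sqrt\eps}{24C_1},\quad M=C\sqrt{\log(1/\eps)},\quad\Lambda=3(\sqrt n+\sqrt m),\quad\delta=\frac{\eta\sqrt m}{\Lambda}.
\]

\begin{algo}[Picky tester for halfspaces]\label{alg:half}
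Draw $m$ samples and $u_0\sim\cN$. Accept if all but $\eps m/4$ of the labels are equal, or if $\|X\|\le\Lambda$ and both checks below succeed for some $u\in\{u_0,-u_0\}$. Otherwise reject.

Let $F_\eta$ and $F_\delta$ be the rulers with direction $u$, range $M$, and precisions $\eta$ and $\delta$. Put $G=F_\delta-F_\delta(0)$ and $a_i=F_\eta(x_i)-F_\delta(0)$.
\begin{enumerate}
\item All but at most $\eps m/4$ samples satisfy $y_iF_\eta(x_i)>\tau$.
\item $\mathrm{Audit}(G,12\delta,X,\Lambda,a,1/100)$ passes.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that Algorithm~\ref{alg:half} is a picky tester.

\textbf{Completeness.} Let $\cD=\cN$ and let $f$ be a halfspace. If $f$ is constant, or if $|w|=1$ and $|b|>\sqrt{2\ln(100/\eps)}$, the rarer label has mass at most $\eps/100$. The tester then accepts with probability at least $0.99$.

Otherwise, with probability at least $0.97$, we have $\|X\|\le\Lambda$ and one choice of $u$ is suitable. Take $\ell$ and $v$ from \eqref{eq:ell}. By the choice of $M$, we have $|\ell(0)|\le M$ and $\E(|\ell(g)|-M)_+^2\le\eta^2$. Also, with probability at least $0.99$, all $O(1)$ points read by the audit have $|\ell(z)|\le M$. At such points $|G(z)-\ip{v,z}|\le2\delta$.

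By Markov's inequality, with probability at least $0.99$ the vector of clipping errors on the samples has norm at most $10\eta\sqrt m$. Since $\delta\le\eta$, this gives
\[
|a-Xv|\le(\eta+10\eta+\delta)\sqrt m\le12\Lambda\delta .
\]
Check 2 now follows from Lemma~\ref{lem:audit}(a). For check 1, note that $\Pr[|\ell(g)|\le2\tau]\le\eps/20$, and that $|\ell(x_i)|>2\tau$ implies $y_iF_\eta(x_i)>\tau$. So check 1 succeeds with probability at least $0.99$. The total failure probability is below $1/4$.

\textbf{Soundness.} Let $f$ be $\eps$-far under an arbitrary $\cD$. Both labels have mass more than $\eps$, so the first acceptance rule applies with probability at most $0.01$. Fix $u$, and define $\ell^*=\ip{w_G,\cdot}+F_\delta(0)$. This affine function does not depend on the samples. So with probability at least $0.99$, more than $\eps m/2$ samples have $y_i\ell^*(x_i)\le0$. If check 1 succeeds, more than $\eps m/4$ of them have $|F_\eta(x_i)-\ell^*(x_i)|>\tau$. Then
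\[
|a-Xw_G|>\tfrac12\tau\sqrt{\eps m}=12C_1\eta\sqrt m=C_1\Lambda\cdot12\delta ,
\]
and check 2 succeeds with probability at most $0.01$ by Lemma~\ref{lem:audit}(b). Summing over both choices of $u$, the tester accepts with probability at most $0.05$.

\textbf{Cost.} There are $O(m)$ readings of precision $\eta$, and $O(1)$ readings of precision $\delta\ge(\eta/6)\min\{1,\sqrt{m/n}\}$. All reading points are determined by $X$ and the coins, so the searches run in parallel and ignore the sample labels. For the adaptive bound take $m=\lceil C/\eps\rceil$ and $B=2$. In $r$ rounds the cost is
\[
O\Big(r(M/\eta)^{1/r}\big(m+(n/m)^{1/(2r)}\big)\Big),
\]
and we take $m=\lceil n^{1/(2r+1)}+C/\eps\rceil$. Lemma~\ref{lem:picky} completes the proof.
\end{proof}

\section{Application: Anti-Concentration and Margins}

Lemma~\ref{lem:picky} is not available for the class $\bbD_\eps(R,\gamma)$, so here we build a robust tester directly. Rescale space so that $\gamma=1\le R$. Set $m=\lceil C/\eps\rceil$, $M=CR$, $\Lambda=R\sqrt m$, $\mu=10^{-5}$ and $\delta=\mu/(2C_1\Lambda)$.

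\begin{algo}[Robust tester for $\bbD_\eps(R,1)$]\leavevmode
\begin{enumerate}
\item Draw $m$ samples and discard those of norm more than $R$. Abstain if more than $\eps m/10$ are discarded. The remaining samples form $X$, so $\|X\|\le\Lambda$.
\item Accept if all remaining labels are equal.
\item Draw $u\sim\cN$, and negate it if $f(Mu)=-1$. Let $F$ be the ruler with direction $u$, range $M$ and precision $\delta$, and let $G=F-F(0)$. Reject if any of the following occurs:
\begin{itemize}
\item $\mathrm{Audit}(G,2\delta,X,\Lambda,(G(x_i))_i,1/100)$ fails;
\item $|G(g)|<10^{-3}$ for a fresh $g\sim\cN$;
\item some remaining sample has $y_iF(x_i)<-\mu$.
\end{itemize}
\item Abstain if more than $\eps m/10$ remaining samples have $|F(x_i)|\le\mu$. Otherwise accept.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
The cost is $O(m\log(M/\delta))$, as claimed. The function $\ell^*=\ip{w_G,\cdot}+F(0)$ depends only on $f$ and $u$. By Lemma~\ref{lem:audit}(b), except with probability $0.01$, reaching step 4 implies
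\begin{equation}\label{eq:close}
|F(x_i)-\ell^*(x_i)|\le\mu\quad\text{for all remaining samples.}
\end{equation}

\textbf{Completeness.} Let $f=\sign(\ip{w,\cdot}+b)$ with $|w|=1$; a constant $f$ never reaches step 3. If step 3 is reached, both labels occur in the ball of radius $R$, so $|b|\le R$. With probability at least $0.98$, the direction $u$ is then suitable after the possible negation. All remaining samples are within the ruler's range, and so are the $O(1)$ Gaussian points with probability at least $0.99$. At all these points $F$ is within $\delta$ of the function $\ell$ in \eqref{eq:ell}. Lemma~\ref{lem:audit}(a) and the bound $|v|\ge1/3$ show that step 3 rejects with probability at most $0.05$ in total.

Under the margin hypothesis, all but $\eps/100$ of the mass has $|\ell(x)|\ge1/3$. Chernoff bounds then show that neither step 1 nor step 4 abstains, except with probability $0.02$. This proves the second statement of the theorem.

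\textbf{Soundness.} Acceptance in step 2 means that a constant function agrees with all but $\eps m/10$ samples. Acceptance in step 4, together with \eqref{eq:close}, means that $\sign\ell^*$ agrees with all but $\eps m/5$ samples. If $f$ is $\eps$-far, each event has probability at most $0.01$.

\textbf{Assertiveness.} Let $\cD\in\bbD_\eps(R,1)$. Step 1 abstains with probability at most $0.01$. Fix $u$. If $|w_G|\le10^{-4}$, then Lemma~\ref{lem:audit}(c) shows that step 3 rejects with probability at least $0.98$, through either the audit or the check on $G(g)$. Suppose instead that $|w_G|>10^{-4}$. By \eqref{eq:close}, every sample counted in step 4 is within distance $2\mu/|w_G|<1$ of the fixed hyperplane $\{\ell^*=0\}$. With probability at least $0.99$ there are at most $\eps m/10$ such samples.
\end{proof}

\section{Application: Functions of $k$ Halfspaces}

We prove Theorem~\ref{thm:functions}. The parameters are
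\begin{gather*}
T=\lceil100k^2/\eps\rceil,\quad\kappa=\frac{\eps}{100kT},\quad N=\lceil\ln(100k)/\kappa\rceil,\quad A=\lceil C(Nk^2+\log|\cC|)\rceil,\\
m=\lceil C(kN\log A+\log|\cC|)/\eps\rceil,\quad\Lambda=3(\sqrt n+\sqrt m),\quad\delta=\frac1{4C_1\Lambda A^4}.
\end{gather*}
Let $Z$ be the least power of two that is at least $2A^2/\delta$, and let $\Gamma=A^{-4}\mathbb Z\cap[-A^2,A^2]$. Define $\theta\in(0,\pi/4)$ by $\cos^2(2\theta)=\cos(\pi/(2T))$.

A \emph{probe} draws $g,u\sim\cN$ and a uniform $d\in[A]$. It sets $o=g\cos\theta$ and $t=2Z^{-2d}\sin\theta$. It \emph{succeeds} if $f$ differs at the points $o\pm u\sin\theta$, which are standard Gaussians of correlation $\cos2\theta$. In that case it bisects the segment between them down to a \emph{final segment} with ends $p\pm tu/2$ and different labels. Its oracle is $G=F-F(0)$, where $F$ is the ruler of $z\mapsto f(p+tz)$ with direction $u$, range $2A^2$ and precision $\delta$.

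\begin{algo}[Picky tester for functions of halfspaces]\label{alg:fun}\leavevmode
\begin{enumerate}
\item Run $N$ probes, obtaining an oracle $G_e$ for each successful probe $e$.
\item Draw $m$ samples, and reject if $\|X\|>\Lambda$.
\item Reject if $\mathrm{Audit}(G_e,4\delta,X,\Lambda,(G_e(x_l))_l,1/(100N))$ fails for some $e$.
\item A \emph{hypothesis} consists of $\Phi\in\cC$ and $k$ functions $\hat\ell_i=\beta_i+\sum_e\alpha_{ie}G_e$ with all coefficients in $\Gamma$. It \emph{explains} the sample $x_l$ if $\min_i|\hat\ell_i(x_l)|>1/A$ and $y_l=\Phi(\sign\hat\ell_1(x_l),\dots,\sign\hat\ell_k(x_l))$. Accept if some hypothesis explains all but $\eps m/4$ samples, and otherwise reject.
\end{enumerate}
\end{algo}

Suppose that $f=\Phi(h_1,\dots,h_k)$, and write each non-constant $h_i$ as $\sign(\ip{w_i,\cdot}+b_i)$ with $|w_i|=1$. A successful probe \emph{finds} the least $j$ for which $h_j$ differs on the ends of its final segment. The first lemma shows that the probe's oracle measures $w_j$. The random scale $t$ takes care of nearly coincident hyperplanes.

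\begin{lemma}\label{lem:probe}
Let $\cD=\cN$. With probability at least $0.98$, the following holds for every successful probe. If it finds $j$, then $1/A\le|\ip{w_j,u}|\le A$, and every value of its oracle read by Algorithm~\ref{alg:fun} is within $4\delta$ of $\ip{w_j,z}/\ip{w_j,u}$.
\end{lemma}

\begin{proof}
Fix a probe. Let $\phi_i=(\ip{w_i,\cdot}+b_i)/\ip{w_i,u}$, $v_i=\nabla\phi_i$ and $s_i=-\phi_i(o)$, so that $\phi_i(o+su)=s-s_i$. Except with probability $O(k^2/A)$, the following hold for all $i,j$:
\begin{enumerate}
\item[(i)] $1/A\le|\ip{w_i,u}|\le A$, and hence $|v_i|\le A$;
\item[(ii)] $|v_i-v_j|\le A|s_i-s_j|$;
\item[(iii)] $|s_i-s_j|\notin(t/Z,tZ)$;
\item[(iv)] $s_i$ is more than $t/Z$ away from each point of $(t\mathbb Z-\sin\theta)\cap[-\sin\theta,\sin\theta]$.
\end{enumerate}
Item (i) is immediate. For (ii), given $u$, the difference $s_i-s_j$ is Gaussian with standard deviation $|v_i-v_j|\cos\theta$. For (iii), the $A$ possible intervals are disjoint. For (iv), given $u$ satisfying (i), the density of $s_i$ is at most $A$, while the excluded set has length at most $6/Z$. So (i)--(iv) hold for all $N$ probes with probability at least $0.99$.

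Every point $z$ at which the ruler is read is either $0$ or a standard Gaussian independent of the probe. There are $\poly(A)$ readings in all. So with probability at least $0.99$, they all satisfy $|\ip{v,z}|\le A|v|$ for every $v$ among the $v_i$ and $v_i-v_j$.

Assume these events, and let the probe find $j$. Call $i$ \emph{near} if $|s_i-s_j|\le t/Z$, and \emph{far} otherwise. By (iv), every near hyperplane crosses the interior of the final segment. Along the ruler line $p+t(z-su)$, the function $\phi_i$ vanishes at
\[
s=\sigma_i:=\phi_i(p)/t+\ip{v_i,z}.
\]
For near $i$ we have $|\sigma_i|\le1/2+A^2<2A^2$, and (ii) gives $|\sigma_i-\sigma_j|\le(1+A^2t)/Z\le\delta$. For far $i$, (iii) gives $|\phi_i(p)|/t\ge Z-1/2$. So $\sigma_i$ has the sign of $\phi_i(p)$, and $|\sigma_i|>2A^2$.

It follows that $(h_1,\dots,h_k)$ takes the same two values at the ends of the ruler's range as at the ends of the final segment. These ends therefore have different labels. The ruler stops on an interval containing a sign change, hence containing $\sigma_i$ for some near $i$. Thus $|F(z)-\sigma_j|\le2\delta$. Subtracting the same estimate at $z=0$ proves the lemma.
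\end{proof}

Call $j$ \emph{heavy} if a probe finds it with probability at least $\kappa$. Let $W$ be the matrix whose rows are the heavy $w_j$. Let $U$ be the span of its right singular vectors with singular value at least $1/A$. Each heavy $w_j$ is within $1/A$ of $U$, and each unit vector of $U$ is a combination of heavy $w_j$ with coefficients in $[-A,A]$. Write $x_U$ for the projection of $x$ onto $U$.

\begin{lemma}\label{lem:invariance}
For some $y\in U^\perp$, we have $\Pr_{x\sim\cN}[f(x)\ne f(x_U+y)]\le\eps/20$.
\end{lemma}

\begin{proof}
We use the standard fact that a halfspace separates two standard Gaussians of correlation $\cos\varphi$ with probability at most $\varphi/\pi$.

Let $\rho=\cos2\theta$ and $z\sim\cN$. Obtain $x$ and $x'$ from $z$ by applying Gaussian noise of correlation $\rho$, using the same noise in $U$ and independent noise in $U^\perp$. Then $(z,x)$ and $(z,x')$ are each distributed as the two ends of a probe, and $x_U=x'_U$. The $U^\perp$-components of $x$ and $x'$ have correlation $\rho^2=\cos(\pi/(2T))$ and are independent of $(z_U,x_U)$. By symmetry,
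\[
\Pr[f(x)\ne f(x')]\le2\Pr[f(x)\ne f(x')\text{ and }f(z)\ne f(x)].
\]
Run a probe on the pair $(z,x)$. It finds an index that is not heavy with probability at most $k\kappa$. In the rest of the event on the right, some heavy $h_j$ separates $z$ from $x$, and some $h_i$ separates $x$ from $x'$.

Replacing $w_j$ by its projection onto $U$ changes $h_j(z)$ or $h_j(x)$ with probability $O(1/A)$. The modified halfspace separates $z$ from $x$ with probability at most $1/(2T)$, and this event depends only on $(z_U,x_U)$. Given $(z_U,x_U)$, each $h_i$ separates $x$ from $x'$ with probability at most $1/(2T)$. Therefore
\[
\Pr[f(x)\ne f(x')]\le2k\kappa+O(k/A)+k^2/(2T^2).
\]
Now use the rotation argument of \cite{KKO18}. For independent standard Gaussians $y_0,y_1$ in $U^\perp$, consider the points $x_U+y_0\cos\frac{l\pi}{2T}+y_1\sin\frac{l\pi}{2T}$ for $0\le l\le T$. Each consecutive pair is distributed as $(x,x')$. So
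\[
\Pr[f(x_U+y_0)\ne f(x_U+y_1)]\le2k\kappa T+O(kT/A)+k^2/(2T)\le\eps/20 .
\]
Fix the best value of $y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Since $\log Z=O(\log(nA))$, Algorithm~\ref{alg:fun} has cost $\poly(A)\log n$. By Lemma~\ref{lem:picky}, it suffices to show that it is picky.

\textbf{Completeness.} With probability at least $0.99$, each heavy $j$ is found by some probe $e(j)$. Assume this and the event of Lemma~\ref{lem:probe}. With probability at least $0.98$, steps 2 and 3 do not reject, by Lemma~\ref{lem:audit}(a).

The function $f(x_U+y)$ in Lemma~\ref{lem:invariance} equals $\Phi(\sign\ell_1',\dots,\sign\ell_k')$, where each $\ell'_i$ is either the constant $\pm1$ or an affine function with unit gradient in $U$. Replace each $\ell'_i$ with $|\ell_i'(0)|>A$ by its sign at $0$. This changes the function on mass at most $ke^{-A^2/2}$.

Each gradient is a combination, with coefficients in $[-A^2,A^2]$, of the vectors $w_j/\ip{w_j,u_{e(j)}}$ for heavy $j$. These vectors have norm at most $A$. Rounding the coefficients and the constant term to $\Gamma$ gives an affine function $\tilde\ell_i$ within $2A^{-2}$ of $\ell_i'$ in $L^2(\cN)$. The corresponding $\hat\ell_i$ is within $4\delta NA^2\le1/A$ of $\tilde\ell_i$ on every sample.

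This hypothesis therefore explains every sample $x$ at which $f=\Phi(\sign\ell'_1,\dots,\sign\ell'_k)$ and, for all $i$, both $|\ell_i'(x)|>3/A$ and $|\tilde\ell_i(x)-\ell_i'(x)|\le1/A$. These conditions are fixed before the samples are drawn. They fail on mass at most $\eps/20+O(k/A)\le\eps/10$. By a Chernoff bound, step 4 accepts except with probability $0.01$.

\textbf{Soundness.} Fix the probes. For each hypothesis, replace $G_e$ by $\ip{w_{G_e},\cdot}$ to get affine functions $\ell_i^*$. Then $\Phi(\sign\ell_1^*,\dots,\sign\ell_k^*)$ belongs to the class being tested and does not depend on the samples. There are at most $|\cC|(2A^6+1)^{k(N+1)}$ such functions. If $f$ is $\eps$-far, then with probability at least $0.99$ each of them errs on more than $\eps m/4$ samples.

By Lemma~\ref{lem:audit}(b), except with probability $0.01$, reaching step 4 implies that $|\hat\ell_i-\ell_i^*|\le NA^2\cdot4C_1\Lambda\delta\le1/A$ on every sample, for every hypothesis. Then a sample explained by a hypothesis is labeled correctly by the corresponding function. So step 4 rejects.
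\end{proof}

\section{Sample-Based Testing}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Consider a robust tester with $s\le(n-1)/3$ samples. Let $p$ be its probability of rejecting $s$ Gaussian points with independent uniform labels. We show that $p\ge3/4$ and also that $p<3/4$.

Partition $\R^n$ into $B$ cells of equal Gaussian measure, and give the cells independent random signs. The correlation of the resulting $f$ with any fixed Boolean function has mean $0$ and variance at most $1/B$. Halfspaces have a finite $0.01$-net in $L^1(\cN)$. So as $B\to\infty$, the probability that $f$ is $1/5$-far under $\cN$ tends to $1$, and the probability that two samples share a cell tends to $0$. Soundness and assertiveness give $p\ge3/4$.

Now let $v$ be a uniform unit vector, let $f=\sign\ip{v,\cdot}$, and let $\cD=\cN(0,I-(1-\eta^2)vv^\top)$ for a small $\eta>0$. By completeness, the tester rejects with probability at most $1/4$. In both experiments the labels $y_i$ are uniform and independent of the matrix $Y$ with rows $y_ix_i$, and the law of $Y$ is invariant under rotations of $\R^n$. So the total variation distance between the experiments equals that between the two laws of $YY^\top$.

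Let $W_d$ be the Gram matrix of $s$ standard Gaussians in $\R^d$. In the first experiment $YY^\top\sim W_n$. In the second, $YY^\top\sim W_{n-1}+\eta^2bb^\top$ for an independent vector $b$. Since $W_{n-1}$ has a density, this law tends to that of $W_{n-1}$ in total variation as $\eta\to0$.

The density of $W_n$ with respect to $W_{n-1}$ is proportional to $\det(\cdot)^{1/2}$. Moreover $\det W_{n-1}$ is a product of independent variables $\chi^2_{n-1},\dots,\chi^2_{n-s}$. The Gaussian Poincar\'e inequality gives $(\E\chi_d)^2\ge d-1$. Hence the chi-square divergence of $W_n$ from $W_{n-1}$ is
\[
\prod_{i=1}^s\frac{n-i}{(\E\chi_{n-i})^2}-1\le\frac{n-1}{n-s-1}-1\le\frac12 .
\]
Their total variation distance is thus at most $\frac12\sqrt{1/2}<0.36$. This gives $p\le1/4+0.36<3/4$.
\end{proof}

\section{Lower Bound for Testers with Queries}

\subsection{Overview of the Proof of Theorem~\ref{thm:lower}}

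Let $n$ be large, and set $L=\lceil n^{c+1}\rceil$ and $\lambda=\sqrt{24\ln L}$. In the YES case, $\cD=\cN$ and $f=\sign\ip{w,\cdot}$ for $w\sim\cN$. We construct a random NO input with the following two properties.

\begin{lemma}\label{lem:far}
The NO input is $1/5$-far from $\bbP$ with probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:indist}
Consider a deterministic algorithm with $1\le s\le n^{2/5}$ samples and $r$ rounds of at most $q$ queries each, where $qr\le n$. If
\begin{equation}\label{eq:budget}
8\lambda^2\sqrt{s/n}\le(1400qr)^{-r},
\end{equation}
then its acceptance probabilities in the YES and NO cases differ by at most $0.01+o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Yao's principle, no picky tester has parameters as in Lemma~\ref{lem:indist}. Consider an $r$-round tester of cost $Q$. We may assume that $Q\le n^{2/5}$ and $r\le\log n$, since otherwise the claimed bound is immediate. Then \eqref{eq:budget} must fail for $s=q=Q$. So $(1400rQ)^{r+1/2}>\sqrt n/(8\lambda^2)$, which is the $r$-round bound.

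An adaptive tester of cost $Q$ can be simulated in one round with $q=2^Q$. If $Q\le\frac14\log_2n$, this simulation satisfies \eqref{eq:budget}, a contradiction.
\end{proof}

\subsection{The Construction}

Draw $w_0\sim\cN$. For each $j\in[L]$, draw $g_j\sim\cN$ and $e_j\sim\cN(0,1)$ independently, and put
\[
x_j=g_j+e_jw_0/\sqrt n .
\]
The NO distribution $\cD$ is uniform on $x_1,\dots,x_L$.

The \emph{decoder} with dictionary $J\subseteq[L]$ acts on $z\in\R^n$ as follows. It starts with no active indices and with residual $\rho=z$. While some $j\in J$ has $|\ip{x_j,\rho}|>\lambda|\rho|$, it activates the least such $j$ and resets $\rho$ to the component of $z$ orthogonal to the active vectors. The active vectors stay linearly independent. So the decoder halts with a decomposition $z=\rho+\sum_jc_j(z)x_j$, where $c_j(z)=0$ for inactive $j$. Using the dictionary $[L]$, define the NO function
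\[
f(z)=\sign\Big(\ip{w_0,z}-\sqrt n\sum_je_jc_j(z)\Big).
\]

With probability $1-o(1)$ we have $|w_0|^2=(1+o(1))n$. Given such a $w_0$, the $x_j$ are independent centered Gaussians with covariance at most $3I$. So for every fixed vector $\rho$,
\begin{equation}\label{eq:incoherent}
\Pr\big[|\ip{x_j,\rho}|>\lambda|\rho|\big]\le2e^{-\lambda^2/6}=2L^{-4}.
\end{equation}

\subsection{The NO Inputs are Far}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Fix $w_0$ as above. By \eqref{eq:incoherent}, with probability $1-o(1)$ we have $|\ip{x_i,x_j}|\le\lambda|x_j|$ for all $i\ne j$. Also $|x_j|>\lambda$ for all $j$ with probability $1-o(1)$. On input $x_j$ the decoder then activates only $j$. Thus $f(x_j)=y_j:=\sign(a_j-e_j)$, where $a_j=\ip{w_0,x_j}/\sqrt n$.

The pairs $(x_j,y_j)$ are i.i.d. Given $x_j$, the variable $a_j-e_j$ is Gaussian with mean a positive multiple of $a_j$. So the likelier value of $y_j$ is $\sign a_j$. The correlation of $a_j$ with $a_j-e_j$ is $1/\sqrt2+o(1)$, and therefore $\Pr[y_j\ne\sign a_j]=1/4+o(1)$.

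By Hoeffding's inequality, with probability $1-o(1)$ the conditional probabilities of the less likely labels, given the points, average at least $0.24$. Fix such points. Any fixed labeling then disagrees with $(y_j)_j$ on more than $0.21L$ points, except with probability $e^{-\Omega(L)}$. By Sauer's lemma, $\bbP$ induces at most $(L+1)^{n^c}=e^{o(L)}$ labelings. A union bound finishes the proof.
\end{proof}

\subsection{Indistinguishability}

We first bound how closely a few rounds of queries can approach a hidden Gaussian point.

\begin{claim}\label{cl:margin}
Let $\omega$ be a standard Gaussian vector in any dimension. Suppose a deterministic algorithm asks, in each of $r$ rounds, on which side of $q$ affine hyperplanes $\omega$ lies. With probability at least $0.99$, all these hyperplanes are at distance more than $(1400qr)^{-r}$ from $\omega$.
\end{claim}

\begin{proof}
Let $d_i=(1400qr)^{-i}$. Let $E_i$ be the event that all hyperplanes of the first $i$ rounds are at distance more than $d_i$, so that $E_0$ always holds. Fix a transcript of the first $i-1$ rounds, and let $K$ be the set of $\omega$ that produce it. Fix a hyperplane $\{\ip{\cdot,\nu}=b\}$ queried next, with $|\nu|=1$ and $b\ge0$. Let
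\[
S=K\cap E_{i-1}\cap\{|\ip{\omega,\nu}-b|\le d_i\}.
\]
Consider the translates $S-h\nu$ for $h\in3d_i\mathbb Z\cap[0,d_{i-1}]$. There are at least $d_{i-1}/(3d_i)$ of them, and they are disjoint. They lie in $K$, since a move of length at most $d_{i-1}$ crosses no earlier hyperplane. On $S$ we have $\ip{\omega,\nu}\ge-1$, so each translation multiplies the Gaussian density by $e^{h\ip{\omega,\nu}-h^2/2}\ge e^{-3/2}$. Hence $\Pr[S]\le14(d_i/d_{i-1})\Pr[K]$.

Summing over the $q$ hyperplanes and over all transcripts gives $\Pr[E_{i-1}\setminus E_i]\le1/(100r)$. Now sum over $i$.
\end{proof}

In the NO case the sampled indices are distinct except with probability $s^2/L=o(1)$. By symmetry we may take them to be $1,\dots,s$. Let $X$ have rows $x_1,\dots,x_s$, let $e=(e_1,\dots,e_s)$, and define
\[
w=w_0-\sqrt n\,X^\top(XX^\top)^{-1}e .
\]
This is the halfspace that $f$ will imitate. Call the law under which $w$, $X$ and $e$ are independent standard Gaussians the \emph{product law}.

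\begin{claim}\label{cl:product}
The law of $(w,X,e)$ is within total variation distance $o(1)$ of the product law.
\end{claim}

\begin{proof}
First consider $w'=w_0-X^\top e/\sqrt n$. Condition on $e$, and put $t=|e|/\sqrt n$. The $n$ pairs formed by a coordinate of $w'$ and the corresponding column of $X$ are i.i.d. In each pair, the part of the column orthogonal to $e$ is a standard Gaussian independent of the rest. The coordinate of $w'$ and the component of the column along $e$ are
\[
\big((1-t^2)\alpha-t\beta,\ t\alpha+\beta\big)
\]
for independent $\alpha,\beta\sim\cN(0,1)$. The covariance of this pair has determinant $1$ and trace $2+t^4$. Its KL divergence from $\cN(0,I_2)$ is therefore $t^4/2$. The divergence of $(w',X,e)$ from the product law is thus $\E|e|^4/(2n)=O(s^2/n)=o(1)$, and Pinsker's inequality applies.

Next, $w-w'=X^\top\big(n^{-1/2}I-n^{1/2}(XX^\top)^{-1}\big)e$ is a function of $(X,e)$. Under the product law, with probability $1-o(1)$, all singular values of $X$ are $\sqrt n\pm(\sqrt s+\log n)$ and $|e|\le\sqrt s+\log n$. The shift then has norm $O((\sqrt s+\log n)^2/\sqrt n)=o(1)$. Shifting a standard Gaussian by a vector of norm $o(1)$ changes its law by $o(1)$ in total variation.
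\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
Define the \emph{reference run} to be the run of the algorithm on sample points $X$ and the function $\sign\ip{w,\cdot}$. By Claim~\ref{cl:product}, it is within total variation distance $o(1)$ of the run in the YES case. Let $\mathcal Q$ be its set of samples and queries, which is determined by $(w,X)$. We show that $f=\sign\ip{w,\cdot}$ on $\mathcal Q$ with probability at least $0.99-o(1)$. On that event, the run in the NO case equals the reference run.

\emph{Step 1: unsampled points are never activated.} Condition on $(w_0,X,e)$. This fixes $\mathcal Q$, together with the at most $s+1$ residuals that the decoder with dictionary $[s]$ produces on each $z\in\mathcal Q$. Given $w_0$, the points $x_j$ with $j>s$ are independent of all this. Apply \eqref{eq:incoherent} to the at most $(s+qr)(s+1)L\le2L^2$ pairs of a residual and an index $j>s$. With probability $1-o(1)$, the decoders with dictionaries $[L]$ and $[s]$ behave identically on $\mathcal Q$.

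For $z\in\mathcal Q$, let $z=\rho+X^\top c$ be the output of the decoder with dictionary $[s]$. The stopping rule gives $|X\rho|\le\lambda\sqrt s\,|\rho|$. By the definition of $w$,
\[
\ip{w_0,z}-\sqrt n\ip{e,c}=\ip{w,z}+\mathrm{err}(z),\qquad\text{where}\quad\mathrm{err}(z)=\sqrt n\,\ip{e,(XX^\top)^{-1}X\rho}.
\]
The remaining events depend only on $(w,X,e)$. By Claim~\ref{cl:product}, we may estimate them under the product law.

\emph{Step 2: the error is small.} Let $V$ be the row space of $X$, and write $z=z_V+z_\perp$. With probability $1-o(1)$, the least singular value of $X$ is at least $\sqrt n/2$. Then $|\rho_V|\le2\lambda\sqrt{s/n}\,|\rho|\le|\rho|/2$. Since $\rho_\perp=z_\perp$, we get $|\rho|\le2|z_\perp|$.

Under the product law, $e$ is independent of $(w,X)$, and hence of $z$ and $\rho$. So given $(w,X)$, the error is a centered Gaussian with standard deviation at most $4\lambda\sqrt{s/n}\,|\rho|$. By a union bound, with probability $1-o(1)$,
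\begin{equation}\label{eq:err}
|\mathrm{err}(z)|\le8\lambda^2\sqrt{s/n}\;|z_\perp|\qquad\text{for all }z\in\mathcal Q .
\end{equation}
In particular the error vanishes for $z\in V$, which includes the samples.

\emph{Step 3: the margin is large.} Condition on $X$ and $w_V$. This fixes the sample labels and the answers to all queries in $V$. The vector $w_\perp$ is a standard Gaussian in $V^\perp$. A query $z\notin V$ asks on which side of an affine hyperplane $w_\perp$ lies, and the distance from $w_\perp$ to this hyperplane is $|\ip{w,z}|/|z_\perp|$. By Claim~\ref{cl:margin}, with probability at least $0.99$ every such query has
\[
|\ip{w,z}|>(1400qr)^{-r}|z_\perp| .
\]
By \eqref{eq:budget} and \eqref{eq:err}, the error then changes no sign on $\mathcal Q$. Together with Step 1, this shows that $f=\sign\ip{w,\cdot}$ on $\mathcal Q$.
\end{proof}

\end{document}
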